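\documentclass[11pt,a4paper,twoside,leqno]{amsart}
\usepackage[centering,totalwidth=400pt,totalheight=620pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\colim}{colim}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\X}{\cat{X}}
\newcommand{\CC}{\cat{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\yon}{\mathbf{y}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Total}{\mathsf{Total}}
\newcommand{\Kr}{\mathsf{K}_r}
\newcommand{\el}{\mathsf{el}}
\newcommand{\To}{\Rightarrow}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
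\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}

\begin{document}
\title[A direct proof of restriction cocompletion]{A direct proof of the
cocompletion theorem for restriction categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 18B99; Secondary: 18A35}
\keywords{restriction categories, restriction presheaves, cocompletion}

\begin{abstract}
Garner and Lin showed that the restriction presheaves on a small restriction
category form its free cocompletion. We give a short equational proof, which
uses neither partial map categories nor pullbacks. We then deduce the versions
of the theorem for the Cockett--Lack embedding, for $\M$-categories and for
locally small restriction categories.
\end{abstract}
\maketitle

\section{Introduction}
The domain of a partial map can be recorded either as a subobject of its source
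or as an idempotent on its source. The first description leads to categories of
spans, as in Robinson and Rosolini \cite{RR}. The second goes back to Grandis
\cite{Gr}, and is the basis of the \emph{restriction categories} of Cockett and
Lack \cite{CL1}, who proved that the two descriptions agree when the idempotents
split. An advantage of the second is that arguments about pullbacks become
calculations with four equations.

Coproducts in restriction categories were studied in \cite{CL3}. Garner and Lin
\cite{GL} went on to define cocomplete restriction categories and restriction
presheaves, and proved that the category $\PSh_r(\X)$ of restriction presheaves
is the free cocompletion of a small restriction category $\X$. Their proof (we
refer to the arXiv version) works with subobjects. They first establish a
cocompletion theorem for $\M$-categories, using partial map classifiers and a
series of lemmas on pullbacks of colimits. They then transport it along the
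Cockett--Lack $2$-equivalence and the splitting of idempotents, and finally
identify the result with $\PSh_r(\X)$. Lin \cite{Lin1} takes the same route for
join restriction categories.

We show here that all three stages can be omitted. The classical proof that
presheaves give the free cocompletion \cite[Theorem~4.51]{Ke} extends a functor
$F$ by sending $P$ to the colimit of $F$ over the category of elements of $P$.
The apparent obstacle is that this diagram contains partial maps, while a
cocomplete restriction category is only assumed to have colimits of total ones.
However, the restriction $\bar x$ of an element $x$ is an endomorphism of $x$ in
the category of elements, so every cocone absorbs $F\bar x$. Splitting the
idempotents $F\bar x$ therefore leaves the cocones unchanged, and it makes the
diagram total. After this the classical proof needs only two further lines of
calculation.

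The theorems below, and the notions of cocompleteness and restriction presheaf,
are those of \cite{GL}; our contribution is the proof. The device of computing a
restriction by moving it past colimit coprojections occurs in
\cite[Lemma~2.1]{CL3} and in \cite{GL}. Cockett and Garner \cite{CG} proposed
weighted restriction colimits as a means of obtaining free cocompletions. Lin's
thesis \cite{Lin2} defines colimits weighted by restriction presheaves and
characterises cocompleteness by their existence, so we claim no novelty for the
existence statement in Lemma~\ref{key}. (We cite this part of the thesis from
memory, and have not been able to compare its proofs with ours.) The
decomposition of a presheaf in Section~\ref{sec5} is modelled on the
correspondence between \'etale actions of an inverse semigroup and presheaves
\cite{FS}; see \cite{La} for such actions of restriction monoids.

Section~\ref{sec2} fixes definitions, Section~\ref{sec3} shows that $\PSh_r(\X)$
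is a cocomplete restriction category, and Section~\ref{sec4} proves its
universal property. These sections contain the whole proof of the main theorem.
They assume only elementary restriction identities, the Yoneda lemma and the
canonical expression of a presheaf as a colimit of representables. In
Section~\ref{sec5} we recover the formulations in terms of partial maps, and in
Section~\ref{sec6} we treat the locally small case.

\section{Restriction category preliminaries}\label{sec2}
\subsection{Restriction categories}
We take the following notions from \cite[\S2]{CL1}.

\begin{Defn}
A \emph{restriction category} is a category in which each map $f\colon A\to B$
is assigned a map $\bar f\colon A\to A$, so that, whenever the composites are
defined,
\[
\text{(R1) } f\bar f=f,\qquad
\text{(R2) } \bar g\bar f=\bar f\bar g,\qquad
\text{(R3) } \ov{g\bar f}=\bar g\bar f,\qquad
\text{(R4) } \bar hf=f\,\ov{hf}.
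\]
A map $f$ is \emph{total} if $\bar f=1$, and a \emph{restriction idempotent} if
$\bar f=f$. The $2$-category $\cat{rCat}$ consists of restriction categories,
\emph{restriction functors} (those with $F\bar f=\ov{Ff}$) and natural
transformations with total components.
\end{Defn}

We use some elementary consequences of the axioms without comment. Each $\bar f$
is a restriction idempotent, the restriction idempotents on an object $A$ form a
commutative monoid $\OO A$ of idempotents, monics are total, and
\begin{equation}\label{bar}
\ov{gf}=\ov{\bar gf}.
\end{equation}
In particular $\ov{gf}=\bar f$ when $g$ is total, so the total maps of $\X$ form
a subcategory $\Total(\X)$. Equation \eqref{bar} also shows that $\OO$ is a
presheaf under the action $e\cdot f=\ov{ef}$; it underlies the fundamental
functor of \cite[\S4.1]{CL1}.

A restriction category is \emph{split} if each restriction idempotent $e$ can be
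written as $mr$ with $rm=1$. Such an $m$ is called a \emph{restriction monic}.
It is total, and so $\bar r=\ov{mr}=e$.

\subsection{Cocomplete restriction categories}
The next definition is from \cite{GL}.

\begin{Defn}
A restriction category $\E$ is \emph{cocomplete} if it is split and $\Total(\E)$
has small colimits which are preserved by the inclusion into $\E$. A restriction
functor $H$ is \emph{cocontinuous} if $\Total(H)$ preserves small colimits.
These determine a locally full sub-$2$-category $\cat{rCocomp}$ of $\cat{rCat}$.
\end{Defn}

\begin{Lemma}\label{total}
Let $(c_i\colon A_i\to L)$ be a jointly epic family in a restriction category.
If $h\colon L\to E$ satisfies $\ov{hc_i}=\ov{c_i}$ for all $i$, then $h$ is total.
\end{Lemma}
\begin{proof}
We have $\bar hc_i=c_i\,\ov{hc_i}=c_i\,\ov{c_i}=c_i$ for all $i$.
\end{proof}

By a \emph{total colimit} in $\E$ we mean a colimit, in the underlying category
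of $\E$, of a small diagram of total maps, whose coprojections are also total.
By the lemma, it is a colimit in $\Total(\E)$ too. Thus a split restriction
category is cocomplete just when every small diagram of total maps has a total
colimit, and a restriction functor between two such categories is cocontinuous
just when it preserves total colimits.

\section{Restriction presheaves}\label{sec3}
In this section $\X$ is any locally small restriction category. We recall
restriction presheaves from \cite{GL}, verify their basic properties, and show
directly that they form a cocomplete restriction category. For a presheaf $P$ we
write $x\cdot g$ for $(Pg)(x)$, and $\hat x\colon\X(-,A)\to P$ for the map
$g\mapsto x\cdot g$ determined by $x\in PA$.

\begin{Defn}[Restriction presheaf]
A \emph{restriction presheaf} on $\X$ is a presheaf $P$ in which each $x\in PA$
is assigned some $\bar x\in\OO A$, so that for all $e\in\OO A$ and
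$g\colon B\to A$,
\[
\text{(A1) } x\cdot\bar x=x,\qquad
\text{(A2) } \ov{x\cdot e}=\bar xe,\qquad
\text{(A3) } \bar xg=g\,\ov{x\cdot g}.
\]
Restriction presheaves and \emph{all} natural transformations between them form
a category $\PSh_r(\X)$. For a map $\alpha\colon P\to P'$ and $x\in PA$ we put
$\bar\alpha(x)=x\cdot\ov{\alpha(x)}$.
\end{Defn}

By (R1), (R3) and (R4), the restriction of $\X$ makes each representable a
restriction presheaf. So the Yoneda embedding $\yon$ lifts to a functor
$\yon_r\colon\X\to\PSh_r(\X)$.

\begin{Lemma}\label{natural}
Axioms \textup{(A2)} and \textup{(A3)} together say that $x\mapsto\bar x$ is a
natural transformation $P\to\OO$; that is,
\begin{equation}\label{nat}
\ov{x\cdot g}=\ov{\bar xg}.
\end{equation}
\end{Lemma}
\begin{proof}
The two axioms give
$\ov{\bar xg}=\ov{g\,\ov{x\cdot g}}=\ov{x\cdot g}\,\bar g
=\ov{x\cdot g\bar g}=\ov{x\cdot g}$.
Conversely, \eqref{nat} gives (A2) on taking $g=e$, and gives (A3) by (R4).
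\end{proof}

\begin{Prop}\label{restr}
$\PSh_r(\X)$ is a restriction category, in which $\alpha$ is total if and only
if $\ov{\alpha(x)}=\bar x$ for all $x$. The restriction of $\hat x$ is
$\yon_r\bar x$, and $\yon_r$ is a restriction functor.
\end{Prop}
\begin{proof}
The family $\bar\alpha$ is natural, because (A3) gives
$\bar\alpha(x\cdot g)=x\cdot g\,\ov{\alpha(x)\cdot g}=\bar\alpha(x)\cdot g$.
By naturality, (A1) and (A2),
\begin{align*}
\alpha\bar\alpha(x)&=\alpha(x)\cdot\ov{\alpha(x)}=\alpha(x),\\
\ov{\beta\bar\alpha}(x)&=x\cdot\ov{\beta(x)\cdot\ov{\alpha(x)}}
 =x\cdot\ov{\beta(x)}\;\ov{\alpha(x)}=\bar\beta\bar\alpha(x),\\
\bar\gamma\alpha(x)&=\alpha(x)\cdot\ov{\gamma\alpha(x)}
 =\alpha\,\ov{\gamma\alpha}(x).
\end{align*}
These are (R1), (R3) and (R4). The middle line also gives (R2), since
$\ov{\alpha(x)}$ and $\ov{\beta(x)}$ commute. Next,
\[
\ov{\alpha(x)}=\ov{\alpha(x)\cdot\bar x}=\bar x\,\ov{\alpha(x)}
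=\ov{\bar\alpha(x)},
\]
so $\bar\alpha=1$ implies $\ov{\alpha(x)}=\bar x$; the converse is (A1).
Finally, the restriction of $\hat x$ sends $g$ to $g\,\ov{x\cdot g}=\bar xg$, and
so is $\yon_r\bar x$. When $x$ is a map $f$ of $\X$, this says that
$\ov{\yon_rf}=\yon_r\bar f$.
\end{proof}

Isomorphisms are total, so a presheaf has at most one restriction structure. We
may therefore regard $\PSh_r(\X)$ as a full subcategory of the presheaf category
$\PSh(\X)$.

\begin{Prop}\label{cocomplete}
$\PSh_r(\X)$ is a cocomplete restriction category, and its total colimits are
computed pointwise.
\end{Prop}
\begin{proof}
An idempotent on $P$ splits through its subpresheaf of fixed points, which
inherits a restriction structure from $P$.

Let $(P_i)$ be a small diagram of total maps, with pointwise colimit
$(p_i\colon P_i\to L)$. By Lemma~\ref{natural} and Proposition~\ref{restr}, the
maps $P_i\to\OO$ form a cocone. They induce a map $L\to\OO$, for which
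$\ov{p_i(x)}=\bar x$. Every element of $L$ has the form $p_i(x)$, and
$p_i(x)\cdot\bar x=p_i(x)$, so (A1) holds. Thus $L$ is a restriction presheaf and
each $p_i$ is total. The cocone is colimiting in $\PSh_r(\X)$ by fullness.
\end{proof}

\section{Free cocompletion of small restriction categories}\label{sec4}
We now turn to the universal property. The category of elements $\el(P)$ of a
presheaf $P$ has the elements $x\in PA$ as objects, and an arrow
$f\colon x\cdot f\to x$ for each $f\colon B\to A$. A functor $F\colon\X\to\E$
gives a diagram $F_P\colon\el(P)\to\E$, sending $x\in PA$ to $FA$ and $f$ to
$Ff$. A cocone under $F_P$ is a family of maps $k_x\colon FA\to E$ with
$k_x\,Ff=k_{x\cdot f}$, which is to say a natural transformation $P\to\E(F-,E)$.

\begin{Lemma}\label{key}
Let $F\colon\X\to\E$ be a restriction functor with $\X$ small and $\E$
cocomplete, and let $P$ be a restriction presheaf on $\X$. Then $F_P$ has a
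colimit in the underlying category of $\E$, whose coprojections satisfy
$\ov{c_x}=F\bar x$. Every $H\colon\E\to\E'$ in $\cat{rCocomp}$ preserves this
colimit.
\end{Lemma}
\begin{proof}
For each $x$, split $F\bar x=m_xr_x$ through an object $Dx$, so that
$\ov{r_x}=F\bar x$. For an arrow $f\colon z\to x$ of $\el(P)$, put
$Df=r_x\,Ff\,m_z$. By \eqref{bar} and \eqref{nat},
\[
\ov{r_x\,Ff}=F\ov{\bar xf}=F\bar z=m_zr_z.
\]
Hence, by (R1) and \eqref{bar} respectively,
\[
Df\,r_z=r_x\,Ff\qquad\text{and}\qquad\ov{Df}=\ov{m_zr_zm_z}=1.
\]
As each $r_x$ is epic, $D$ is a functor $\el(P)\to\Total(\E)$, and
$r\colon F_P\To D$ is natural. Any cocone $k$ under $F_P$ satisfies
\[
k_xm_xr_x=k_x\,F\bar x=k_{x\cdot\bar x}=k_x.
\]
Again because the $r_x$ are epic, it follows that $(k_xm_x)$ is the unique
cocone under $D$ whose composite with $r$ is $k$. So a cocone $p$ under $D$ is
colimiting if and only if $pr$ is.

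Take $p$ to be a total colimit of $D$. Then $c=pr$ is colimiting, and
$\ov{c_x}=\ov{r_x}=F\bar x$. For the last claim, apply the same argument to $HF$
with the splittings $Hm_x\,Hr_x$. The resulting diagram is $HD$, and $Hp$ is
colimiting, so $Hc$ is colimiting.
\end{proof}

\begin{Thm}[Free cocompletion of restriction categories]\label{main}
Let $\X$ be a small restriction category. Then $\PSh_r(\X)$ is cocomplete, and
for each cocomplete restriction category $\E$ the functor
\[
(-)\circ\yon_r\colon\cat{rCocomp}(\PSh_r(\X),\E)\to\cat{rCat}(\X,\E)
\]
is an equivalence.
\end{Thm}
\begin{proof}
Cocompleteness is Proposition~\ref{cocomplete}.

\emph{Essential surjectivity.} Given a restriction functor $F\colon\X\to\E$, let
$\wt FP$ be the colimit of $F_P$ from Lemma~\ref{key}. Make $\wt F$ a functor by
$\wt F\alpha\,c_x=c_{\alpha(x)}$. It is a restriction functor, since for all $x$
\[
\ov{\wt F\alpha}\;c_x=c_x\,\ov{c_{\alpha(x)}}=c_x\,F\ov{\alpha(x)}
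=c_{\bar\alpha(x)}=\wt F\bar\alpha\;c_x.
\]
By construction, $\E(\wt FP,E)\cong\cat{Nat}(P,\E(F-,E))$ naturally in $P$. The
right side turns pointwise colimits into limits, so $\wt F$ preserves total
colimits by Proposition~\ref{cocomplete}. As $1_A$ is terminal in
$\el(\yon_rA)$, the map $c_{1_A}\colon FA\to\wt F\yon_rA$ is invertible, and in
particular total. It is natural because
$\wt F\yon_rf\,c_{1_A}=c_f=c_{1_B}\,Ff$ for $f\colon A\to B$. Thus
$F\cong\wt F\yon_r$.

\emph{Full faithfulness.} Let $G,H\colon\PSh_r(\X)\to\E$ be cocontinuous
restriction functors, and let $\theta\colon G\yon_r\To H\yon_r$ have total
components. The canonical cocone $(\hat x\colon\yon_rA\to P)_{x\in\el(P)}$ is
colimiting in $\PSh(\X)$, and hence in $\PSh_r(\X)$. By Lemma~\ref{key} applied
to $\yon_r$, it is preserved by $G$. So there is a unique
$\tilde\theta_P\colon GP\to HP$ with
\[
\tilde\theta_P\;G\hat x=H\hat x\;\theta_A\qquad\text{for all $A$ and $x\in PA$}.
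\]
Any natural extension of $\theta$ must satisfy these equations. Conversely,
$\tilde\theta$ is natural because $\alpha\hat x=\wh{\alpha(x)}$, and taking
$x=1_A$ shows that it extends $\theta$. Finally, $\hat x$ has restriction
$\yon_r\bar x$ and $\theta_A$ is total, so
\[
\ov{\tilde\theta_P\;G\hat x}=\ov{H\hat x\;\theta_A}
=\ov{H\yon_r\bar x\;\theta_A}=\ov{\theta_A\;G\yon_r\bar x}
=G\yon_r\bar x=\ov{G\hat x}.
\]
By Lemma~\ref{total}, $\tilde\theta_P$ is total.
\end{proof}

\section{The Cockett--Lack embedding}\label{sec5}
The proof of the main theorem is now complete. Garner and Lin also state it in
terms of partial maps between ordinary presheaves. In this section we obtain
those statements by sorting the elements of a restriction presheaf according to
their restrictions.

\subsection{\texorpdfstring{$\M$}{M}-categories}
An \emph{$\M$-category} is a category with a class of monics, its
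\emph{$\M$-maps}, which contains the isomorphisms and is closed under
composition, and whose pullbacks along arbitrary maps exist and are $\M$-maps.
In the $2$-category $\M\cat{Cat}$, the $1$-cells are functors preserving
$\M$-maps and their pullbacks, and the $2$-cells are natural transformations
whose naturality squares at $\M$-maps are pullbacks.

An $\M$-category $\cat B$ gives a split restriction category $\Par(\cat B)$,
whose maps are isomorphism classes of spans $(m,f)$ with $m$ an $\M$-map, and in
which $\ov{(m,f)}=(m,m)$. A split restriction category $\cat Y$ gives an
$\M$-category $\M\Total(\cat Y)$, namely $\Total(\cat Y)$ with the restriction
monics. By \cite[Theorem~3.4]{CL1}, these constructions form a $2$-equivalence
between $\M\cat{Cat}$ and the full sub-$2$-category of $\cat{rCat}$ on the split
restriction categories, with $2$-natural isomorphisms
$\Phi\colon\cat Y\to\Par(\M\Total(\cat Y))$ and
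$\M\Total(\Par(\cat B))\cong\cat B$.

As in \cite{GL}, an $\M$-category $\cat B$ is \emph{cocomplete} when
$\Par(\cat B)$ is, and $\M\cat{Cocomp}$ is the locally full sub-$2$-category of
cocomplete $\M$-categories and colimit-preserving $1$-cells. We write
$\PSh_\M(\cat B)$ for $\PSh(\cat B)$ with the following $\M$-maps: those whose
pullback along each map from a representable is of the form $\yon m$, for an
$\M$-map $m$ of $\cat B$.

For a restriction category $\X$, the split restriction category $\Kr(\X)$ has as
objects the pairs $(A,e)$ with $e\in\OO A$. Its maps $(B,d)\to(A,e)$ are the
$f\colon B\to A$ with $efd=f$, with composition and restriction as in $\X$. Let
$J\colon\X\to\Kr(\X)$ send $A$ to $(A,1)$, and put $\CC=\M\Total(\Kr(\X))$. The
\emph{Cockett--Lack embedding} is the composite
\[
\Lambda\colon\X\xrightarrow{\;J\;}\Kr(\X)\xrightarrow{\;\Phi\;}\Par(\CC)
\xrightarrow{\;\Par(\yon)\;}\Par(\PSh_\M(\CC)).
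\]

\subsection{The comparison}
Let $\X$ be locally small. A map $(B,d)\to(A,e)$ of $\CC$ is an $f\colon B\to A$
with $ef=f$ and $\bar f=d$. Up to isomorphism, the $\M$-maps into $(A,e)$ are
the maps $d\colon(A,d)\to(A,e)$ with $d=ed\in\OO A$. For a restriction presheaf
$P$, put
\[
NP(A,e)=\{x\in PA\mid\bar x=e\}.
\]
By (A1) and \eqref{nat}, the action of $P$ makes $NP$ a presheaf on $\CC$. By
Proposition~\ref{restr}, $N$ is functorial on total maps.

\begin{Prop}\label{compare}
$N\colon\M\Total(\PSh_r(\X))\to\PSh_\M(\CC)$ is an equivalence of
$\M$-categories.
\end{Prop}
\begin{proof}
A map $NP\to NP'$ is a family of functions $\alpha\colon PA\to P'A$ which
preserve restrictions and satisfy $\alpha(x\cdot f)=\alpha(x)\cdot f$ whenever
$\bar xf=f$. Replacing an arbitrary $f$ by $\bar xf$ changes neither side of
this equation, so $N$ is fully faithful.

Given $S\in\PSh(\CC)$, let $PA=\coprod_{e\in\OO A}S(A,e)$. For $s\in S(A,e)$ and
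$f\colon B\to A$, put $\bar s=e$ and $s\cdot f=S(ef)(s)$, viewing $ef$ as a map
$(B,\ov{ef})\to(A,e)$. We have $s\cdot1=s=s\cdot\bar s$ because $e$ is the
identity of $(A,e)$, and $(s\cdot f)\cdot g=s\cdot fg$ because
$ef\,\ov{ef}\,g=efg$. Equation \eqref{nat} holds by construction. So $P$ is a
restriction presheaf with $NP\cong S$, and $N$ is an equivalence of categories.

It remains to show that $N$ preserves and reflects $\M$-maps. On both sides
these are pointwise injective, a property which $N$ preserves and reflects. So
it is enough to consider the inclusion of a subpresheaf $R\subseteq P$. The
pullback of $NR$ along $x\in NP(A,\bar x)$ is the sieve of those $g=\bar xg$ for
which $x\cdot g\in R$. For $d=\bar xd\in\OO A$, the image of $\yon d$ is the
sieve of those $g=\bar xg$ for which $dg=g$. This last equation is equivalent to
$x\cdot dg=x\cdot g$: the latter gives $\ov{dg}=\bar g$ by \eqref{nat}, and then
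$dg=g\,\ov{dg}=g$. Hence $NR\subseteq NP$ is an $\M$-map if and only if each
$x\in PA$ has some $d_x\in\OO A$ with
\begin{equation}\label{sieve}
x\cdot g\in R\iff x\cdot d_xg=x\cdot g\qquad\text{for all }g\colon B\to A.
\end{equation}
(We have dropped the conditions $g=\bar xg$ and $d_x=\bar xd_x$, since replacing
$g$ by $\bar xg$ or $d_x$ by $\bar xd_x$ does not affect \eqref{sieve}.)

If $R\subseteq P$ is a restriction monic, then $R$ consists of the fixed points
of some $\bar\alpha$, and $d_x=\ov{\alpha(x)}$ satisfies \eqref{sieve}.
Conversely, assume \eqref{sieve} and put $\varepsilon(x)=x\cdot d_x$. Taking
$g=d_x$ shows that $\varepsilon(x)\in R$, and taking $g=1$ shows that $R$
consists of the fixed points of $\varepsilon$. To see that $\varepsilon$ is
natural, let $z=x\cdot f$ and $e=\ov{d_xf}$, so that $d_xf=fe$. Both
$z\cdot e=\varepsilon(x)\cdot f$ and $x\cdot fd_z=\varepsilon(z)$ lie in $R$.
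Applying \eqref{sieve} to each in turn gives
\[
\varepsilon(x)\cdot f=z\cdot e=z\cdot d_ze=x\cdot d_xfd_z=x\cdot fd_z
=\varepsilon(z).
\]
Lastly, $\bar\varepsilon(x)=x\cdot\bar xd_x=\varepsilon(x)$. So $\varepsilon$ is
a restriction idempotent, and $R\subseteq P$ is a restriction monic.
\end{proof}

Define $Q\colon\Kr(\X)\to\PSh_r(\X)$ by letting $Q(A,e)\subseteq\yon_rA$ consist
of the $g$ with $eg=g$, and letting maps act by composition. This is a
restriction functor by (R4), and directly from the definitions
\begin{equation}\label{Q}
QJ=\yon_r\qquad\text{and}\qquad N\circ\M\Total(Q)=\yon.
\end{equation}

\begin{Cor}[The Cockett--Lack embedding]\label{CL}
There is an equivalence of restriction categories
$W\colon\PSh_r(\X)\to\Par(\PSh_\M(\CC))$ with $W\yon_r=\Lambda$. Hence
$\Par(\PSh_\M(\CC))$ is cocomplete, and for $\X$ small and $\E$ cocomplete,
\[
(-)\circ\Lambda\colon\cat{rCocomp}(\Par(\PSh_\M(\CC)),\E)\to\cat{rCat}(\X,\E)
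\]
is an equivalence.
\end{Cor}
\begin{proof}
Take $W=\Par(N)\,\Phi$. By \eqref{Q} and the naturality of $\Phi$, we have
$W\yon_r=\Par(N)\,\Phi QJ=\Par(\yon)\,\Phi J=\Lambda$. Now apply
Proposition~\ref{cocomplete} and Theorem~\ref{main}.
\end{proof}

\begin{Cor}[Free cocompletion of $\M$-categories]\label{Mcat}
If $\cat B$ is a small $\M$-category, then $\PSh_\M(\cat B)$ is cocomplete, and
for each cocomplete $\M$-category $\cat D$,
\[
(-)\circ\yon\colon\M\cat{Cocomp}(\PSh_\M(\cat B),\cat D)\to
\M\cat{Cat}(\cat B,\cat D)
\]
is an equivalence.
\end{Cor}
\begin{proof}
Let $\X=\Par(\cat B)$. This is split, so $J$ is an equivalence. Hence
$\cat B\simeq\CC$ as $\M$-categories, and we may replace $\cat B$ by $\CC$.
Since $\Phi J$ is an equivalence, Corollary~\ref{CL} shows that composition with
$\Par(\yon)$ is an equivalence
\[
\cat{rCocomp}(\Par(\PSh_\M(\CC)),\Par(\cat D))\to
\cat{rCat}(\Par(\CC),\Par(\cat D)).
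\]
Under the $2$-equivalence $\Par$, this is the functor in the statement.
\end{proof}

\section{Free cocompletion of locally small restriction categories}\label{sec6}
When $\X$ is only locally small, the category $\el(P)$ may be large. The argument
of Section~\ref{sec4} still applies, provided that $\el(P)$ receives a final
functor from a small category.

We use two standard facts. First, a functor $T\colon\cat I\to\cat J$ is
\emph{final} if each comma category $z\downarrow T$ is non-empty and connected.
In that case, restriction along $T$ is a bijection from cocones under a diagram
$D$ to cocones under $DT$, and so preserves and reflects colimiting cocones
\cite[\S IX.3]{ML}. Second, a presheaf is \emph{small} if it is a small colimit
of representables. The small presheaves on a locally small category $\X$ form a
locally small category $\PP(\X)$, closed in $\PSh(\X)$ under small colimits; see
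\cite[\S5.7]{Ke} or \cite{DL}.

\begin{Lemma}\label{small}
For a restriction presheaf $P$ on a locally small restriction category, the
following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $P$ is small as an ordinary presheaf;
\item there is a final functor $T\colon\cat I\to\el(P)$ with $\cat I$ small;
\item $P$ is a total colimit of objects of the form $Q(A,e)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
$(1)\Rightarrow(2)$. Let $(\hat x_i\colon\yon A_i\to P)_{i\in\cat I}$ be a small
colimit, and put $Ti=x_i$. For $z\in PB$, the connected components of
$z\downarrow T$ are the elements of $\colim_i\X(B,A_i)$ lying over $z$, and
there is exactly one of these.

$(2)\Rightarrow(3)$. The first paragraph of the proof of Lemma~\ref{key} makes
no use of smallness. Apply it to $F=\yon_r$, splitting $\yon_r\bar x$ through
$Dx=Q(A,\bar x)$. It shows that $P$ is a colimit of $D$ in $\PSh_r(\X)$. By
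finality, $P$ is isomorphic to the total colimit of $DT$.

$(3)\Rightarrow(1)$. Each $Q(A,e)$ is small, being the coequaliser of $1$ and
$\yon e$, and total colimits are pointwise.
\end{proof}

Condition (3) is the definition of \emph{small restriction presheaf} in
\cite{GL}. Write $\PP_r(\X)$ for the full subcategory of $\PSh_r(\X)$ on these.
In what follows, $\cat{rCat}$ and $\M\cat{Cat}$ are understood to contain large
categories.

\begin{Thm}[The locally small case]\label{large}
Let $\X$ be a locally small restriction category. Then $\PP_r(\X)$ is a locally
small, cocomplete restriction category, and for each cocomplete restriction
category $\E$ the functor
\[
(-)\circ\yon_r\colon\cat{rCocomp}(\PP_r(\X),\E)\to\cat{rCat}(\X,\E)
\]
is an equivalence.
\end{Thm}
\begin{proof}
By Lemma~\ref{small}, $\PP_r(\X)=\PSh_r(\X)\cap\PP(\X)$. It is therefore locally
small. It is closed in $\PSh_r(\X)$ under total colimits and splittings of
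idempotents, as both are small pointwise colimits. So
Propositions~\ref{restr} and~\ref{cocomplete} hold for $\PP_r(\X)$.

In Lemma~\ref{key}, the smallness of $\X$ served only to provide a colimiting
cocone $p$ under $D$, with total components, which is preserved by $H$. For
$P\in\PP_r(\X)$, choose $T$ as in Lemma~\ref{small}(2), and let $p$ be the
cocone under $D$ extending a total colimit of $DT$. By finality, $p$ and $Hp$
are colimiting. Each $p_x$ is total, as it equals $p_{Ti}\,Df$ for some
$f\colon x\to Ti$. Thus Lemma~\ref{key} holds for every $P\in\PP_r(\X)$. The
proof of Theorem~\ref{main} used smallness only through that lemma, and so
applies with $\PP_r(\X)$ in place of $\PSh_r(\X)$.
\end{proof}

An $\M$-category $\cat B$ is \emph{locally small} if $\Par(\cat B)$ is;
equivalently, its hom-sets are small and each object has a small set of
$\M$-subobjects. Let $\PP_\M(\cat B)$ be $\PP(\cat B)$, equipped with those
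$\M$-maps of $\PSh_\M(\cat B)$ which lie in it.

\begin{Cor}
Corollaries~\ref{CL} and~\ref{Mcat} hold for locally small $\X$ and $\cat B$,
with $\PP_r$ and $\PP_\M$ in place of $\PSh_r$ and $\PSh_\M$. Moreover,
$\PP_\M(\cat B)$ is a locally small $\M$-category.
\end{Cor}
\begin{proof}
By \eqref{Q}, the equivalence $N$ takes the objects $Q(A,e)$ to the
representables. So by Lemma~\ref{small}(3), it restricts to an equivalence
$\Total(\PP_r(\X))\simeq\PP(\CC)$. By fullness, a map of $\PP_r(\X)$ is a
restriction monic just when it is one in $\PSh_r(\X)$.
Proposition~\ref{compare} now shows that $\PP_\M(\CC)$ is an $\M$-category
equivalent to $\M\Total(\PP_r(\X))$, and hence locally small. The proofs of the
two corollaries then apply, with Theorem~\ref{large} in place of
Theorem~\ref{main}.
\end{proof}

\end{document}
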